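\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\it #1---}}
{\hfill$\square$\end{trivlist}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\title{On commuting endomorphisms of $\P^k$:\\
a short proof of the Dinh--Sibony theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony proved that two commuting holomorphic endomorphisms of
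$\P^k$ with multiplicatively independent degrees are quotients of affine
maps of $\C^k$ by a discrete affine group. We give a short proof which runs
in the opposite order to theirs. A degree count shows that the maps are
critically finite. A monodromy argument shows that their Poincar\'e map is
Galois. Its deck transformations are then polynomial, and finally affine.
\end{abstract}

\section{Introduction}

A dynamical system is expected to commute with little besides its own
iterates; for diffeomorphisms this is one of Smale's problems \cite{Smale}.
In holomorphic dynamics one can hope to describe the exceptions, that is, to
solve the equation
\begin{equation}\label{commute}
f_1\circ f_2=f_2\circ f_1
\end{equation}
in holomorphic endomorphisms of $\P^k$ of degrees $d_1,d_2\geq 2$.

For $k=1$ the answer goes back to Fatou \cite{Fatou}, Julia \cite{Julia} and
Ritt \cite{Ritt}, and Eremenko \cite{Eremenko} gave a dynamical proof.
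Solutions without a common iterate are power maps, Chebyshev polynomials up
to sign, or Latt\`es maps. Each of these is a quotient of an affine map of
$\C$. Dinh \cite{Dinh} studied polynomial maps of $\C^2$. Dinh and Sibony
then treated every dimension, under the condition
\begin{equation}\label{indep}
d_1^{n_1}\neq d_2^{n_2}\quad\mbox{for all integers } n_1,n_2\geq 1 .
\end{equation}
The purpose of this article is to give a simpler proof of their theorem
\cite[Th\'eor\`eme~1.1]{DS}.

\begin{theorem}[Dinh--Sibony]\label{main}
Let $f_1,f_2$ be holomorphic endomorphisms of $\P^k$, of degrees
$d_1,d_2\geq2$, satisfying {\rm(\ref{commute})} and {\rm(\ref{indep})}.
There are a holomorphic map $\varphi:\C^k\to\P^k$, complex affine
automorphisms $\Lambda_1,\Lambda_2$ of $\C^k$ and a discrete group $\A$ of
complex affine automorphisms of $\C^k$ such that:
\begin{enumerate}
\item $\varphi(\C^k)$ is open and its complement is pluripolar;
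\item $f_i\circ\varphi=\varphi\circ\Lambda_i$ for $i=1,2$;
\item the fibers of $\varphi$ are the orbits of $\A$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
For $k\geq3$, condition (\ref{indep}) cannot be weakened to the absence of a
common iterate \cite[Exemple~1.4]{DS}. For $k=2$, Kaufmann \cite{Kaufmann}
classified the pairs allowed by this weaker condition.
\end{remark}

The proof in \cite{DS} starts from local analysis. It produces one-parameter
groups at common periodic points, and combines them into laminations of the
equilibrium measure and the Green function. It determines the local form of
this function, studies its directional derivatives, and deduces that its
local symmetries are affine. A cocompactness argument then gives transitivity
on the fibers. Critical finiteness comes last, as a corollary. Ji, Song and
Xie \cite[Section~4]{JSX} have recently given a full proof, by the same
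method, for polarized endomorphisms of normal projective varieties.

We establish the global properties first. There are three steps.
\begin{enumerate}
\item The chain rule for ramification divisors and a weighted degree count
show that the maps are critically finite (Section~2). A Poincar\'e map
$\varphi$ is then an unramified covering over the complement of a
hypersurface (Section~3).
\item This covering is Galois (Section~4). A pigeonhole argument shows that
nontrivial monodromy survives when a loop is transported by suitable lifts
of $f_1^mf_2^{-n}$. On the other hand, by (\ref{indep}), one of these lifts
makes a given meridian contractible.
\item The deck transformations are now entire maps. Rescaling shows that
they are polynomial. The pull-back of the Julia set is an orbit of a Lie
group, and a dimension count shows that it is a quadric. This forces the
deck transformations to be affine (Section~5).
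\end{enumerate}
Laminations, derivatives of the Green function, the classification of local
symmetries, cocompactness and the reduction to polynomial maps are not
needed. Besides basic properties of the Green current, we quote two results
from dynamics, Theorems~\ref{BD} and~\ref{PD}. Both concern a single map and
both are also used in \cite{DS}.

To our knowledge the arguments of Sections~2 and~4 are new. Several other
ideas are borrowed. The use of a Poincar\'e map at a common periodic point
comes from \cite{Fatou,Julia,Eremenko,DS}. Monodromy already appears in
Ritt's work, and its action on iterated preimages is the subject of
\cite{Nekrashevych}. Lemma~\ref{normal} is the lifting argument of Ueda
\cite{Ueda} and Forn\ae ss--Sibony \cite{FS}. Lemma~\ref{group}(i) is a form
of \cite[Lemme~4.2]{DS}. The group $\G$ of Section~5 is a group of
sub-resonance polynomials as in Guysinsky--Katok \cite{GK}. The Jacobian
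count leading to the weights $1/2$ and $1$, and the quadric, are ideas of
\cite[Section~5]{DS}, which extends work of Berteloot--Loeb \cite{BL}. All
that we need of these is proved below. We write compositions as products.

\section{Critical sets}

In this section we prove critical finiteness by an algebraic argument. Let
$R_f$ denote the ramification divisor of an endomorphism $f$. We say that
$f$ is {\it critically finite} if each irreducible component of $R_f$ has
only finitely many images under the iterates of $f$.

\begin{proposition}\label{pcf}
Let $f,g$ be commuting endomorphisms of $\P^k$ whose degrees $d_f,d_g\geq2$
are multiplicatively independent. Then $f$ is critically finite.
\end{proposition}

\begin{proof}
Let $D_0$ be an irreducible hypersurface with infinite $f$-orbit. We show
that it is not a component of $R_f$. The pairs $(i'-i,j'-j)$ arising from
relations $f^ig^j(D_0)=f^{i'}g^{j'}(D_0)$ form a subgroup $I$ of $\Z^2$. It
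contains no $(m,0)$ with $m\neq0$. Otherwise some $g^j$ would send the
$f$-orbit of $D_0$ to a finite set of hypersurfaces, whereas $g^j$ is a
finite map. Hence $I$ is trivial, or is generated by a pair $(m,n)$ with
$n\neq0$. Since the degrees are independent, in both cases there is a real
number $c>0$, $c\neq d_g$, such that $d_f^mc^n=1$ for all $(m,n)\in I$.

For an irreducible hypersurface $D$, put
\[
w(D)=d_f^{\,i'-i}c^{\,j'-j}\quad\mbox{if}\quad f^ig^j(D)=f^{i'}g^{j'}(D_0),
\]
and put $w(D)=0$ if there is no such relation. This is well defined by the
choice of $c$. We have $w(f(D))=d_fw(D)$ and $w(g(D))=c\,w(D)$. Extend
$\ell(D)=w(D)\deg D$ linearly to all divisors. The divisor $f^*D$ has degree
$d_f\deg D$, and each of its components has weight $w(D)/d_f$. The same
reasoning applies to $g$. Thus
\[
\ell(f^*D)=\ell(D),\qquad \ell(g^*D)=(d_g/c)\,\ell(D).
\]
The chain rule applied to $gf=fg$ gives $R_f+f^*R_g=R_g+g^*R_f$. Applying
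$\ell$, we get $\ell(R_f)=(d_g/c)\,\ell(R_f)$, so $\ell(R_f)=0$. As
$w\geq0$ and $w(D_0)=1$, the hypersurface $D_0$ does not occur in $R_f$.
\end{proof}

From now on $f_1,f_2$ are as in Theorem~\ref{main}, and $h_0=f_1f_2$. Let
$P$ be the union of the sets of critical values of all iterates of $h_0$.
By Proposition~\ref{pcf} applied to the pair $(h_0,f_2)$, the set $P$ is an
algebraic hypersurface. The identities
$h_0^{n+1}=f_1h_0^nf_2=f_2h_0^nf_1$ and the surjectivity of the $f_i$ show
that $P$ contains the critical values of $f_i$ and that $f_i(P)\subset P$.
So every composition of $f_1$ and $f_2$ is an unramified covering over
\[
X=\P^k\setminus P .
\]

\section{Poincar\'e maps}

In this section we show that a Poincar\'e map is a covering over $X$, and we
lift iterates of $f_1$ and $f_2$ to $\C^k$. We first recall some standard
facts, for which see \cite{Sibony}.

The Green current $T$ of $h_0$ is a positive closed $(1,1)$-current of mass
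$1$, with continuous local potentials, such that $h_0^*T=d_1d_2T$. Its
pull-back to $\C^{k+1}\setminus\{0\}$ is $dd^cG$, where $G$ is continuous
and $G(tz)=G(z)+\log|t|$. A positive closed $(1,1)$-current with continuous
local potentials can be pulled back by any holomorphic map, and its top
power gives no mass to proper analytic subsets. Put $\mu=T^k$ and
$J=\supp\mu$. Then $J\not\subset P$.

The current $d_i^{-1}f_i^*T$ has the properties listed for $T$. It differs
from $T$ by $dd^cu$, where $u$ is continuous and $u\circ h_0-d_1d_2u$ is
constant. Comparing oscillations shows that $u$ is constant. Hence
$f_i^*T=d_iT$.

\begin{theorem}[Briend--Duval \cite{BD}]\label{BD}
The closure of the set of repelling periodic points of $h_0$ contains $J$.
\end{theorem}

\begin{theorem}[Poincar\'e--Dulac, Sternberg \cite{Sternberg}]\label{PD}
A holomorphic germ at a repelling fixed point, with eigenvalues
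$\lambda_1,\dots,\lambda_k$ ordered by increasing modulus, is conjugate to a
polynomial automorphism of $\C^k$ of the form
\[
\Lambda(z)=\big(\lambda_1z_1,\ \lambda_2z_2+Q_2(z_1),\ \dots,\
\lambda_kz_k+Q_k(z_1,\dots,z_{k-1})\big),
\]
where $Q_j$ contains only monomials $z^\alpha$ with
$\lambda^\alpha=\lambda_j$. Moreover $\Lambda^{-n}\to0$ locally uniformly on
$\C^k$.
\end{theorem}

\begin{lemma}\label{normal}
Let $R$ be a positive closed $(1,1)$-current with continuous local
potentials on a complex manifold $V$, and let $c_0>0$. The holomorphic maps
$\psi:V\to\P^k$ such that $\psi^*T=cR$ for some $c\in[0,c_0]$ form a normal
family. A holomorphic map $\psi:\C\to\P^k$ with $\psi^*T=0$ is constant.
\end{lemma}

\begin{proof}
On a small ball, write $R=dd^cu$ and lift $\psi$ to a map $\Psi$ with values
in $\C^{k+1}\setminus\{0\}$. Then $G\circ\Psi-cu=\Re\theta$ with $\theta$
holomorphic. Replacing $\Psi$ by $e^{-\theta}\Psi$, we get $G\circ\Psi=cu$.
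Since $G-\log\|\cdot\|$ is bounded, $\log\|\Psi\|$ is locally bounded,
uniformly in $\psi$. Montel's theorem gives the first assertion. For the
second, take $u=0$ on $\C$ and apply Liouville's theorem.
\end{proof}

Let $h$ be an iterate of $h_0$, of degree $d$, and let $a\in X$ be a
repelling fixed point of $h$. Such pairs $(h,a)$ exist by Theorem~\ref{BD}.
Theorem~\ref{PD} gives an invertible germ $\varphi$ with $\varphi(0)=a$ and
$h\varphi=\varphi\Lambda$. The formula $\varphi=h^n\varphi\Lambda^{-n}$
extends it to the {\it Poincar\'e map} $\varphi:\C^k\to\P^k$. Put
\[
S=\varphi^*T,\qquad Z=\varphi^{-1}(P),\qquad Y=\C^k\setminus Z,\qquad
F=\varphi^{-1}(a).
\]
The same formula shows that $\varphi$ is open, has discrete fibers, and is
locally invertible on $Y$. The set $Z$ is a closed hypersurface, possibly
empty, which avoids $0$. We have $\Lambda^*S=dS$. Fix an open ball $U$
centered at $0$ such that $\overline U\subset Y$ and $\varphi$ is injective
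on $\overline U$.

\begin{lemma}\label{extend}
Let $V$ be a connected complex manifold and let $\sigma$ be a holomorphic
map from a small ball $V_0\subset V$ to $\C^k$. If every map
$\psi_n=\varphi\Lambda^{-n}\sigma$, $n\geq0$, extends holomorphically to
$V$, then so does $\sigma$.
\end{lemma}

\begin{proof}
We have $h^n\psi_n=\psi_0$, hence $\psi_n^*T=d^{-n}\psi_0^*T$, and
$(\psi_n)$ is normal by Lemma~\ref{normal}. It tends to $a$ on $V_0$, hence
locally uniformly on $V$. On any relatively compact domain containing the
center of $V_0$, the map $\Lambda^n(\varphi|_U)^{-1}\psi_n$ is therefore
defined for large $n$. It agrees with $\sigma$ near that center.
\end{proof}

\begin{proposition}\label{cover}
The map $\varphi:Y\to X$ is an unramified covering. The closure of
$\bigcup_nh^{-n}(a)$ contains $J\setminus P$.
\end{proposition}

\begin{proof}
Let $V\subset X$ be a ball and let $\sigma$ be a local inverse of $\varphi$
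at a point of $V$. Then $\varphi\Lambda^{-n}\sigma$ is a local inverse of
$h^n$, so it extends to $V$. By Lemma~\ref{extend}, $\sigma$ extends to $V$.
As $X$ is connected, $\varphi$ is a covering of $Y$ onto $X$.

Let $b\in X$ be any repelling periodic point of $h$. The first assertion
applies to the Poincar\'e map $\varphi_b$ of an iterate of $h$ at $b$, with
normal form $\Lambda_b$. So $a=\varphi_b(z)$ for some $z$. The points
$\varphi_b(\Lambda_b^{-n}z)$ are iterated preimages of $a$ and tend to $b$.
The second assertion now follows from Theorem~\ref{BD}.
\end{proof}

\begin{lemma}\label{bounded}
Let $K\subset U$ be compact and let $c_0>0$. There is a ball $W$ centered at
$0$ such that $\sigma(W)\subset U$ for every holomorphic map
$\sigma:\C^k\to\C^k$ with $\sigma(0)\in K$ and $\sigma^*S=cS$ for some
$c\in[0,c_0]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{normal} the maps $\varphi\sigma$ are equicontinuous at $0$. So
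$\varphi\sigma(W)\subset\varphi(U)$ for a small ball $W$ independent of
$\sigma$. The connected set $\sigma(W)$ then meets $U$ and avoids
$\partial U$.
\end{proof}

We now specify $h$. Let $a\in X$ be a repelling periodic point of $h_0$, of
period $n$. The finite set of fixed points of $h_0^n$ is stable under $f_1$
and $f_2$. They act on it as permutations, since $f_1^nf_2^n$ is the
identity there. Hence $f=f_1^r$ and $g=f_2^r$ both fix $a$ for some
$r\geq1$. For the rest of the article we take $h=fg$.

The germs $A=\varphi^{-1}f\varphi$ and $B=\varphi^{-1}g\varphi$ at $0$
commute with $\Lambda$. They extend to $\C^k$ by
$A=\Lambda^nA\Lambda^{-n}$ and $B=\Lambda^nB\Lambda^{-n}$. The extensions
are automorphisms, because $AB=BA=\Lambda$. They satisfy
$f\varphi=\varphi A$ and $g\varphi=\varphi B$. For $v=(m,n)\in\Z^2$, put
\[
\Phi_v=A^mB^n,\qquad\chi(v)=d_1^{rm}d_2^{rn}.
\]
Then $\Phi_v^*S=\chi(v)S$. By (\ref{indep}), $\chi(v)\neq1$ for $v\neq0$.

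\begin{lemma}\label{group}
{\rm(i)} On every compact set, the maps $\Phi_v$ are uniformly bounded when
$\chi(v)$ is bounded above, and tend uniformly to $0$ when $\chi(v)\to0$.

{\rm(ii)} Let $D$ be an irreducible component of $Z$ and let $C>0$. There is
$v=(m,-n)$, with $m,n\geq0$, such that $\chi(v)\geq C$ and
$\Phi_v(D)\not\subset Z$.
\end{lemma}

\begin{proof}
(i) Take the ball $W$ of Lemma~\ref{bounded} for the compact set $\{0\}$ and
$c_0=1$. Given a compact set $K$, fix $j$ with $\Lambda^{-j}(K)\subset W$.
If $i\in\Z$ and $\chi(v)\leq d^{-i}$, the lemma applies to
$\Lambda^i\Phi_v$. This gives
$\Phi_v(K)\subset\Phi_v\Lambda^j(W)\subset\Lambda^{j-i}(U)$, which proves
both claims.

(ii) There are infinitely many $v=(m,-n)$ with $m,n\geq0$ and
$C\leq\chi(v)<d_2^rC$. By (i), the corresponding hypersurfaces $\Phi_v(D)$
all meet one compact set. Only finitely many components of $Z$ meet that
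set. If all these hypersurfaces were in $Z$, two would coincide. Then
$\Phi_u(D)=D$ for some $u\neq0$, and we may assume $\chi(u)<1$. By (i), the
iterates of $\Phi_u$ tend to $0$. So $0\in D$, a contradiction.
\end{proof}

\section{Monodromy and the group $\A$}

In this section we prove that the covering $\varphi:Y\to X$ is Galois. The
group $\Gamma=\pi_1(X,a)$ acts on the right, by lifting paths, on $F$ and on
the finite sets $g^{-1}(a)$ and $h^{-n}(a)$. It is transitive on $F$ because
$Y$ is connected. The stabilizer of $0\in F$ is
$H=\varphi_*\pi_1(Y,0)$. We have to show that $H$ fixes every point of $F$.

Since $g\varphi B^{-1}=\varphi$, the map
\[
\kappa:F\to g^{-1}(a),\qquad \kappa(p)=\varphi(B^{-1}p),
\]
is $\Gamma$-equivariant. We have $B(F)\subset F$, and $\kappa(p)=a$ exactly
when $p\in B(F)$. In the same way, $p\mapsto\varphi(\Lambda^{-n}p)$ is an
equivariant map from $F$ to $h^{-n}(a)$.

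\begin{lemma}\label{pigeon}
There is a finite set $E_0\subset H$ with the following property. Let $E$ be
a finite subset of $H$ containing $E_0$, and let $s\in H$. If some point of
$F$ is fixed by $E$ and moved by $s$, then some point of $B(F)$ is fixed by
$E$ and moved by $s$.
\end{lemma}

\begin{proof}
Write $F^E$ for the set of points of $F$ fixed by every element of $E$. The
finite sets $\kappa(F^E)$ decrease as $E$ grows. So there is a finite set
$E_0\subset H$ such that $\kappa(F^E)$ is the same set $\Sigma$ for all
finite $E$ with $E_0\subset E\subset H$. Note that $a=\kappa(0)\in\Sigma$.

Suppose that the point $0\cdot\gamma$, with $\gamma\in\Gamma$, is fixed by
$E$ and moved by $s$. This means that $\gamma E\gamma^{-1}\subset H$ and
that $t=\gamma s\gamma^{-1}$ is not in $H$. For large $n$ the point
$\Lambda^{-n}(0\cdot t)$ lies in $U\setminus\{0\}$. Thus, in the action on
$h^{-n}(a)$, the element $t$ moves $a$, while $H$ fixes $a$. If $\pi$
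denotes the projection of $\Gamma$ onto the finite group defined by this
action, then $\pi(t)\notin\pi(H)$. Choose a finite set $E'\subset H$ such
that
\[
E'\supset E_0\cup\gamma E\gamma^{-1},\qquad \pi(E')=\pi(H).
\]

If $q\in F^{E'}$, then $q\cdot\gamma\in F^E$. Hence
$\Sigma\cdot\gamma\subset\Sigma$, and equality holds because $\Sigma$ is
finite. So there is $q\in F^{E'}$ with $\kappa(q\cdot\gamma)=a$. The point
$q\cdot\gamma$ lies in $B(F)$ and is fixed by $E$.

Write $q=0\cdot\beta$. Then $\beta E'\beta^{-1}\subset H$, so $\pi(\beta)$
normalizes the finite group $\pi(H)$. Since $\pi(t)\notin\pi(H)$, we get
$\beta t\beta^{-1}\notin H$. Thus $t$ moves $q$, that is, $s$ moves
$q\cdot\gamma$.
\end{proof}

From now on, a {\it loop} means a loop in $\C^k$ based at $0$ which avoids
all the sets $\Phi_v(Z)$, $v\in\Z^2$. These are countably many complex
hypersurfaces not containing $0$. Any closed path based at $0$ can therefore
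be approximated by polygonal loops in this sense. The maps $\Phi_v$ send
loops to loops.

A loop $\lambda$ acts on $F$ through the class of $\varphi\lambda$ in $H$.
Loops contractible in $Y$, for instance loops in $U$, act trivially. If a
path $\omega$ is the lift of $\varphi\lambda$ starting at $p\in F$, then
$A\omega$ is the lift of $\varphi A\lambda$ starting at $A(p)$. The same
holds for $B$. Therefore
\begin{equation}\label{equiv}
\lambda\mbox{ fixes }p\iff A\lambda\mbox{ fixes }A(p)
\iff B\lambda\mbox{ fixes }B(p).
\end{equation}
So nontrivial monodromy persists under $A$ and $B$. Lemma~\ref{pigeon}
allows us to apply $B^{-1}$ as well.

\begin{lemma}\label{transport}
There is $C>0$ with the following property. If $m,n\geq0$ and
$\chi(m,-n)\geq C$, and if a loop $\lambda$ moves a point of $F$, then the
loop $A^mB^{-n}\lambda$ moves a point of $F$.
\end{lemma}

\begin{proof}
Represent the elements of $E_0$ by a finite set $\mathcal E$ of loops. By
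Lemma~\ref{group}(i), there is $C$ such that $\Phi_v$ sends all these loops
into $U$ whenever $\chi(v)\leq1/C$. We construct, for $j=0,\dots,n$, a point
$p_j\in F$ which is
\begin{center}
moved by $A^mB^{-j}\lambda$, and fixed by $B^i\varepsilon$ for all
$\varepsilon\in\mathcal E$ and $0\leq i<n-j$.
\end{center}

Let $p\in F$ be moved by $\lambda$. For $i<n$ we have $\chi(-m,i)\leq1/C$.
So the loops $A^{-m}B^i\varepsilon$ lie in $U$ and fix $p$. By
(\ref{equiv}), we can take $p_0=A^m(p)$.

Suppose that $p_j$ has been constructed and that $j<n$. The loops required
to fix $p_j$ include those of $\mathcal E$. By Lemma~\ref{pigeon}, there is
a point $B(p_{j+1})$, with $p_{j+1}\in F$, which satisfies the same
conditions as $p_j$. By (\ref{equiv}), the point $p_{j+1}$ satisfies the
conditions of index $j+1$. Finally, $p_n$ is the point we want.
\end{proof}

\begin{proposition}\label{galois}
The covering $\varphi:Y\to X$ is Galois.
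\end{proposition}

\begin{proof}
Since $\C^k$ is simply connected, $\pi_1(Y,0)$ is generated by the meridians
of the irreducible components of $Z$. Two meridians of the same component
are conjugate. So it is enough to find, for each component $D$, one meridian
acting trivially on $F$.

Take $C$ from Lemma~\ref{transport} and $v$ from Lemma~\ref{group}(ii).
Choose a small disc transverse to $D$ at a smooth point of $Z$, and disjoint
from $\Phi_v^{-1}(Z)$. Join its boundary to $0$ by a path avoiding
$Z\cup\Phi_v^{-1}(Z)$. After a small perturbation, we obtain a loop
$\lambda$ which is a meridian of $D$ and such that $\Phi_v\lambda$ is
contractible in $Y$. Thus $\Phi_v\lambda$ acts trivially on $F$. By
Lemma~\ref{transport}, so does $\lambda$.
\end{proof}

Let $\A$ be the group of deck transformations of $\varphi:Y\to X$. It acts
simply transitively on each fiber over $X$.

\begin{proposition}\label{deck}
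The elements of $\A$ extend to automorphisms of $\C^k$, and every fiber of
$\varphi:\C^k\to\P^k$ is an orbit of $\A$. There are holomorphic maps
$\Lambda_i:\C^k\to\C^k$ such that $f_i\varphi=\varphi\Lambda_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
For $\tau\in\A$, the map $\psi_n=\varphi\Lambda^{-n}\tau$ satisfies
$h^n\psi_n=\varphi$ on $Y$. Since $h^n$ is finite, $\psi_n$ takes its values
in one coordinate ball near each point of $Z$. It therefore extends to
$\C^k$ by Riemann's theorem. By Lemma~\ref{extend}, $\tau$ extends to
$\C^k$. So does $\tau^{-1}$, and $\varphi\tau=\varphi$ everywhere.

Suppose that $\varphi(x)=\varphi(y)$. Take a ball $V$ around $y$ whose
closure contains no other point of this fiber. Take a ball $V'$ around $x$
such that $\varphi(V')$ avoids $\varphi(\partial V)$. Since $\varphi$ is
open, some point of $V'\setminus Z$ has the same image as a point of $V$. So
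$\tau(V')$ meets $V$ for some $\tau\in\A$. As $\tau(V')$ is connected and
avoids $\partial V$, it lies in $V$. Hence $\tau(x)=y$.

We have $f_i(a)\in X$, because $f_i^r(a)=a$ and $f_i(P)\subset P$. So there
is a germ $\Lambda_i$ at $0$, with values in $Y$, such that
$\varphi\Lambda_i=f_i\varphi$. The germs $\Lambda_i\Lambda$ and
$\Lambda\Lambda_i$ are both lifts of $f_ih\varphi$, whose value at $0$ lies
in $X$. Hence $\Lambda_i\Lambda=\tau\Lambda\Lambda_i$ for some $\tau\in\A$.
The formula $\Lambda_i=(\tau\Lambda)^n\Lambda_i\Lambda^{-n}$ extends
$\Lambda_i$ to $\C^k$.
\end{proof}

\section{Linearization}

It remains to make the elements of $\A$ and the maps $\Lambda_i$ affine.
They satisfy $\tau^*S=S$ and $\Lambda_i^*S=d_iS$. We show that, in suitable
coordinates, every entire map which multiplies $S$ by a positive constant is
affine.

Give the coordinate $z_j$ the {\it weight} $w_j=\log|\lambda_j|/\log d>0$,
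and give $z^\alpha$ the weight $\langle\alpha,w\rangle$. Let $V_s$ be the
coordinate subspace of $\C^k$ corresponding to the weight $s$, and put
$\delta=\mathrm{diag}(d^{w_1},\dots,d^{w_k})$. By Theorem~\ref{PD}, we have
$\Lambda=\delta\Theta=\Theta\delta$, where the $j$-th component of $\Theta$
is homogeneous of weight $w_j$. On polynomials of a given weight,
composition with $\Theta$ is triangular with eigenvalues of modulus $1$.
Hence
\begin{equation}\label{theta}
\mbox{the $\Theta^n$, $n\in\Z$, have bounded degree and coefficients of
polynomial growth in $|n|$.}
\end{equation}

Consider the polynomial maps of $\C^k$ whose $j$-th component contains only
monomials of weight at most $w_j$, constants included. They form a
finite-dimensional vector space. Such a map is block triangular: its
$V_s$-component is a linear map of $V_s$ plus a polynomial in the
coordinates of smaller weight. In particular its Jacobian is constant. The
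maps with nonzero Jacobian form a complex Lie group $\G$ of automorphisms of
$\C^k$.

\begin{lemma}\label{poly}
If $\sigma:\C^k\to\C^k$ is holomorphic and $\sigma^*S=cS$ with $c>0$, then
$\sigma\in\G$.
\end{lemma}

\begin{proof}
The maps $\sigma_n=\Lambda^{-n}\sigma\Lambda^n$ satisfy $\sigma_n^*S=cS$ and
$\sigma_n(0)\to0$. By Lemma~\ref{bounded}, each Taylor coefficient of
$\sigma_n$ at $0$ is bounded as $n\to+\infty$. By (\ref{theta}), each
coefficient of $\delta^{-n}\sigma\delta^n=\Theta^n\sigma_n\Theta^{-n}$ grows
at most polynomially. But the coefficient of $z^\alpha$ in its $j$-th
component is $d^{n(\langle\alpha,w\rangle-w_j)}$ times the corresponding
coefficient of $\sigma$. The latter must vanish if
$\langle\alpha,w\rangle>w_j$.

If the Jacobian of $\sigma$ were zero, smoothing a potential of $S$ would
give $(\sigma^*S)^k=0$. This is impossible, since $S^k=\varphi^*\mu\neq0$ on
$Y$.
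\end{proof}

Let $L$ be the set of holomorphic maps $\sigma:\C^k\to\C^k$ with
$\sigma^*S=S$. It is closed under locally uniform limits, because $S$ has a
continuous potential. By Lemma~\ref{poly} it is a closed subgroup of $\G$,
hence a real Lie group. It contains $\A$ and is normalized by $\Lambda$. We
view its Lie algebra $\mathfrak l$ as a real vector space of holomorphic
vector fields. Put $M=\supp S^k$.

\begin{proposition}\label{orbit}
The set $M$ is the orbit $L\cdot0$ and is a closed real submanifold of
$\C^k$. Its tangent space $N$ at $0$ satisfies $N+iN=\C^k$. The real
determinant of $\Lambda'(0)$ on $N$ has modulus $d^k$.
\end{proposition}

\begin{proof}
Let $K\subset U$ be compact. By Lemma~\ref{bounded}, the $\sigma\in L$ with
$\sigma(0)\in K$ have bounded coefficients, so they form a compact set.
Conjugating by powers of $\Lambda$, we see that the map
$\sigma\mapsto\sigma(0)$ is proper on $L$. Hence $L\cdot0$ is a closed
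submanifold, and the stabilizer of $0$ is compact.

The set $M$ is closed, nonempty, and invariant under $\Lambda^{-1}$ and $L$.
So it contains $0$, and therefore $L\cdot0$. Conversely, $S^k$ has no mass
on $Z$, so $M$ is the closure of $\varphi^{-1}(J\setminus P)$. As $\varphi$
is open, Proposition~\ref{cover} shows that $M$ lies in the closure of the
union of the sets
\[
\varphi^{-1}\big(h^{-n}(a)\big)=\Lambda^{-n}(F)
=(\Lambda^{-n}\A\Lambda^n)\cdot0\ \subset\ L\cdot0 .
\]
Thus $M=L\cdot0$.

The measure $S^k$ is $L$-invariant, so it is a smooth positive density on
the homogeneous space $M$. Evaluating $\Lambda^*S^k=d^kS^k$ at $0$ gives the
determinant.

Finally, consider the orbit of $0$ under the connected complex subgroup of
$\G$ with Lie algebra $\mathfrak l+i\mathfrak l$. It is an immersed complex
manifold with tangent space $N+iN$ at $0$. It contains a neighborhood of $0$
in $M$, so it has positive $S^k$-measure. Its dimension must therefore be
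$k$.
\end{proof}

\begin{proposition}\label{weights}
Every weight $w_j$ equals $1/2$ or $1$. After a change of coordinates
belonging to $\G$, we have
\[
M=\{(x,y)\in V_{1/2}\times V_1:\ \Im y=q(x)\},
\]
where each component of $q$ is a Hermitian form.
\end{proposition}

\begin{proof}
For $s\geq0$, let $\mathfrak g_s$ be the space of polynomial vector fields
whose $j$-th component is homogeneous of weight $w_j-s$ for every $j$. The
Lie algebra of $\G$ is the direct sum of the $\mathfrak g_s$. The map
$\delta_*$ acts on $\mathfrak g_s$ as multiplication by $d^s$. By
(\ref{theta}), the eigenvalues of $\Lambda_*$ on $\mathfrak g_s$ have
modulus $d^s$. The invariant subspace $\mathfrak l$ is therefore the direct
sum of the spaces $\mathfrak l_s=\mathfrak l\cap\mathfrak g_s$. Evaluating
at $0$, we get $N=\bigoplus N_s$, where $N_s\subset V_s$ is the set of
values at $0$ of the fields in $\mathfrak l_s$. Proposition~\ref{orbit}
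gives
\begin{equation}\label{count}
N_s+iN_s=V_s,\qquad \sum_s s\,\dim_\R N_s=k .
\end{equation}

Let $s_0$ be the largest weight, let $s>s_0/2$, and let
$e\in N_s\setminus\{0\}$. We claim that
\begin{equation}\label{claim}
s\leq1,\qquad\mbox{and}\qquad s\leq1/2\ \mbox{ if }\ ie\in N_s .
\end{equation}
Let $\nu$ be the pull-back of $S$ by $\zeta\mapsto\zeta e$. This positive
measure on $\C$ is nonzero by Lemma~\ref{normal}. The components of a field
in $\mathfrak l_s$ have weight at most $s_0-s<s$. Such a field is therefore
constant along $V_s$, and its flow acts on $V_s$ by translations. So $\nu$
is invariant under real translations, and under all translations if
$ie\in N_s$. For large $\rho$, the mass $\nu(|\zeta|<\rho)$ is thus at least
a positive constant times $\rho$, respectively $\rho^2$.

On the other hand, let $0<s'<s$. By (\ref{theta}), the maps
\[
\zeta\longmapsto\Lambda^{-n}(d^{ns'}\zeta e)
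=\Theta^{-n}(d^{-n(s-s')}\zeta e)
\]
tend to $0$ uniformly for $|\zeta|\leq2$. The pull-backs of $S$ by these
maps have uniformly bounded potentials on this disc, hence bounded mass on
the unit disc. Since $\Lambda^*S=dS$, this says that
$\nu(|\zeta|<d^{ns'})=O(d^n)$. Therefore $s'\leq1$, respectively
$2s'\leq1$. Letting $s'$ tend to $s$ proves (\ref{claim}).

By (\ref{count}) we have $N_{s_0}\neq0$, so $s_0\leq1$. Hence (\ref{claim})
applies to every weight $s>1/2$, and gives $N_s\cap iN_s=0$ for such $s$. It
follows that, for every weight $s$,
\[
s\,\dim_\R N_s\leq\dim_\C V_s .
\]
Equality holds only if $s=1/2$ and $N_s=V_s$, or if $s=1$ and $N_s$ is a
real form of $V_s$. By (\ref{count}), equality holds for every weight.

Choose linear coordinates $y$ on $V_1$ such that $N_1=\{\Im y=0\}$. The
flows of $\mathfrak l_1$ are the real translations in $y$. As
$N_{1/2}=V_{1/2}$, we can choose for each $\xi\in V_{1/2}$ a field
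$(\xi,b_\xi(x))$ in $\mathfrak l_{1/2}$, with $b_\xi(x)$ real linear in
$\xi$ and complex linear in $x$. Its time-one map sends $0$ to
$(\xi,b_\xi(\xi)/2)$. So $M$ contains
\[
M_0=\{\Im y=Q(x)\},\qquad Q(x)=\tfrac12\Im b_x(x).
\]
This is a closed connected submanifold of the same dimension as $M$, so it
is the component of $0$ in $M$. It is therefore invariant under $\Lambda$.
Since $\Lambda^{-n}\to0$, we get $M=M_0$.

Write the real quadratic map $Q$ as $q+\Im p_0$, with $q$ Hermitian and
$p_0$ holomorphic quadratic. The change of coordinates
$(x,y)\mapsto(x,y-p_0(x))$ belongs to $\G$ and gives the required equation.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We use the coordinates of Proposition~\ref{weights}; this does not change
the group $\G$. Let $\sigma$ be an element of $\A$ or one of the maps
$\Lambda_i$. By Lemma~\ref{poly} it belongs to $\G$, so
\[
\sigma(x,y)=\big(\alpha(x),\ \beta(x,y)+p(x)\big),
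\]
with $\alpha,\beta$ complex affine and $p$ homogeneous of degree $2$. It
multiplies $S^k$ by a positive constant, so it preserves $M$. At the point
$(x,iq(x))$ of $M$, this gives
\[
\Im\big(\beta(x,iq(x))+p(x)\big)=q(\alpha(x)).
\]
The only term of bidegree $(2,0)$ in $(x,\overline x)$ in this identity is
$p(x)/2i$. Hence $p=0$, and $\sigma$ is an affine automorphism.

The map $\tau\mapsto\tau(0)$ is a continuous injection of $\A$ into the
discrete set $F$, so $\A$ is discrete. Assertions 2 and 3 follow from
Proposition~\ref{deck}. The set $\varphi(\C^k)$ is open, and it contains $X$
by Proposition~\ref{cover}. Its complement lies in the hypersurface $P$ and
is therefore pluripolar.
\end{proof}

\end{document}
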